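\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2.8em,itemsep=0.15em,topsep=0.25em}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\title{Coloring $\{P_7,\text{diamond}\}$-free graphs with $\max\{6,\omega\}$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The \emph{diamond} is $K_4$ with one edge deleted, and $P_7$ is the path on seven vertices. Lan and Wang (2026) proved that $\chi(G)\le\omega(G)+3$ whenever $G$ contains neither as an induced subgraph. We strengthen this to $\chi(G)\le\max\{6,\omega(G)\}$. The new bound is attained for every clique number at least three.
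\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. As usual, $\chi(G)$ and $\omega(G)$ are the chromatic number and the clique number of $G$, and $P_t$ and $K_t$ are the path and the complete graph on $t$ vertices. The \emph{diamond} is $K_4$ with one edge deleted. A graph is \emph{$\mathcal H$-free} when none of its induced subgraphs is isomorphic to a member of $\mathcal H$. A \emph{$\chi$-binding function} for a class of graphs is a function $f$ with $\chi(G)\le f(\omega(G))$ throughout the class.

Gy\'arf\'as~\cite{Gy} showed that $P_t$-free graphs have a $\chi$-binding function. If the diamond is excluded too, the function can be taken linear~\cite{SR}, and for short paths the best one is known. Cameron, Huang and Merkel~\cite{CHM} obtained $\chi\le\omega+3$ for $\{P_6,\text{diamond}\}$-free graphs, and Goedgebeur, Huang, Ju and Merkel~\cite{GHJM} sharpened this to $\chi\le\max\{6,\omega\}$. For the next path, Lan and Wang recently answered a question of Schiermeyer as follows.

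\begin{theorem}[{\cite[Theorem 1.3]{LW}}]\label{thm:LW}
If $G$ is $\{P_7,\mathrm{diamond}\}$-free, then $\chi(G)\le\omega(G)+3$.
\end{theorem}

Their examples attaining this bound have clique number three, so the behavior at larger clique numbers was left open. Ju and Huang~\cite{JH} call a class \emph{near optimal colorable} if it satisfies $\chi\le\max\{c,\omega\}$ for a constant $c$. They ask when excluding a forest and $K_n-e$ gives such a class. Angeliya, Char and Karthick~\cite{ACK} list the following case as open.

\begin{problem}[\cite{JH,ACK}]\label{prob}
Are $\{P_7,\mathrm{diamond}\}$-free graphs near optimal colorable?
\end{problem}

Positive answers are known when $P_7$ is replaced by certain of its induced subgraphs. Besides $P_6$, these include the disjoint unions $P_1+2P_2$ and $2P_1+P_3$~\cite{ACK}, $P_2+P_4$~\cite{AKH,Wang,WY}, and $P_1+P_5$~\cite{ZZ}. We solve Problem~\ref{prob} with the smallest possible constant.

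\begin{theorem}\label{thm:main}
If $G$ is $\{P_7,\mathrm{diamond}\}$-free, then $\chi(G)\le\max\{6,\omega(G)\}$.
\end{theorem}

The complement of the Schl\"afli graph is $\{P_6,\text{diamond}\}$-free, with $\omega=3$ and $\chi=6$~\cite{CHM}. Its disjoint union with $K_n$ attains the bound of Theorem~\ref{thm:main} for every $n\ge3$. Thus the theorem gives the optimal $\chi$-binding function at every clique number at least three, and six is the exact threshold from which $\chi=\omega$ always holds. It adds nothing for triangle-free graphs, where five colors suffice~\cite{GHM}.

We use Theorem~\ref{thm:LW} for $\omega\le3$, and we quote two coloring lemmas of~\cite{LW} in Section~\ref{sec:pre}. The language of good vertices and owners also comes from~\cite{LW}. So does the idea of coloring a critical subgraph by means of adjacent roots: Section~\ref{sec:roots} develops the arguments of \cite[Lemma 5.3 and Theorem 5.4]{LW} for graphs containing four-cliques. Section~\ref{sec:four} treats clique number four. Section~\ref{sec:pairs} shows that a minimal counterexample has at most two maximal cliques of order at least five, and Section~\ref{sec:five} treats clique numbers five and six.

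\section{Preliminaries and rooted colorings}\label{sec:pre}

From now on all graphs to be colored are $\{P_7,\text{diamond}\}$-free. We identify a vertex set with the subgraph it induces, and write $x\sim y$ for adjacency. A vertex outside a set $X$ \emph{contacts} $X$ if it has a neighbor there, and \emph{misses} $X$ otherwise. It \emph{completes} $X$ if it is adjacent to all of $X$, and \emph{covers} $X$ if it is adjacent to an end of every edge of $X$. The vertices contacting $X$ are its \emph{attachments}. They form the set $N(X)$, and $N_J(X)=N(X)\cap J$. Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anticomplete} if none is. They \emph{contact} each other if they are not anticomplete.

We use three forms of diamond-freeness, often without comment.
\begin{enumerate}[label=(D\arabic*)]
\item A vertex outside a clique with two neighbors in it completes it. In particular, a vertex outside a maximal clique has at most one neighbor in it.
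\item No neighborhood contains an induced $P_3$.
\item The common neighbors of two adjacent vertices form a clique, and those of two nonadjacent vertices form a stable set.
\end{enumerate}

A vertex $v\notin X$ \emph{starts a $P_t$ into $X$} if some induced $P_t$ has $v$ as an end and its other vertices in $X$. It is \emph{bad} on $X$ if it starts a $P_4$ into $X$, and \emph{good} on $X$ otherwise. By $P_7$-freeness, a vertex is good on at least one of any two anticomplete sets.

\subsection{Owners, holes and criticality}

Given a maximal clique $Q=\{q_1,\dots,q_q\}$, put $A_i=N(q_i)\setminus Q$. These \emph{classes} are disjoint, and $q_i$ is the \emph{owner} of the vertices of $A_i$. For a nonempty set $I$ of indices let
\[
A_I=\bigcup_{i\in I}A_i,\qquad F_I=V(G)\setminus(Q\cup A_I).
\]
If $|I|\ge2$, no vertex of $A_I$ starts a $P_5$ into $F_I$, since two vertices of $Q$ would extend that path. Giving the vertices $q_i$ with $i\in I$ colors of $F_I$, and the rest of $Q$ colors of $A_I$, shows that
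\begin{equation}\label{eq:split}
\chi(G)\le\max\{\chi(A_I),q-|I|\}+\max\{\chi(F_I),|I|\}.
\end{equation}

An \emph{odd hole} is an induced odd cycle of length at least five. In our graphs its length is five or seven.

\begin{lemma}\label{lem:hole}
A vertex covering an odd hole $z_0\cdots z_{n-1}$ completes exactly one of its edges. If that edge is $z_0z_1$, its neighbors on the hole are $z_0,z_1,z_3,\dots,z_{n-2}$. Two covering vertices are nonadjacent and complete different edges.
\end{lemma}
\begin{proof}
Runs of neighbors have length at most two and runs of nonneighbors have length one, which gives the first two claims. If two covering vertices are adjacent or complete the same edge, then both of these things happen, by (D1) and (D3). They are then adjacent with two nonadjacent common neighbors, contrary to (D3).
\end{proof}

We call $J$ \emph{$k$-critical}, or just \emph{critical}, if $\chi(J)=k\ge4$, every proper induced subgraph is $(k-1)$-colorable, and \emph{$J$ is not complete}. Such a graph is connected, has minimum degree at least $k-1\ge\omega(J)$, and has no clique cutset. It also has no \emph{simplicial} vertex, that is, no vertex whose neighborhood is a clique. Any graph with $\chi\ge k>\omega$, where $k\ge4$, has a $k$-critical induced subgraph.

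\begin{lemma}\label{lem:low}
Let $M$ be a clique of a critical graph. If two vertices of $M$ each have exactly one neighbor outside $M$, then those neighbors are not adjacent.
\end{lemma}
\begin{proof}
Otherwise delete the two vertices and color the rest with $\chi-1$ colors. Two colors are absent from $M$, and the two outside neighbors have different colors. So the coloring extends.
\end{proof}

\subsection{Good vertices}

\begin{lemma}[{\cite[Lemma 2.3]{LW}}]\label{lem:good}
Let $v$ contact a connected set $D$ and be good on it. Every component of $D\setminus N(v)$ is a clique, and a component with an edge has exactly one attachment in $D$, which completes it. Moreover, $\chi(D+v)\le\max\{3,\omega(D+v)\}$.
\end{lemma}

For such $v$ and $D$, two consequences are immediate.
\begin{enumerate}[label=(G\arabic*)]
\item If $D$ is triangle-free, then $v$ covers $D$.
\item Let $M$ be a maximal clique of $D$ with $|M|\ge3$. Either $v$ completes $M$, or $v$ has exactly one neighbor $t\in M$ and $M-t$ is anticomplete to $D\setminus M$.
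\end{enumerate}

\begin{lemma}[{\cite[Lemma 2.8]{LW}}]\label{lem:matching}
Let $v$ contact a connected set $C$ and start no $P_5$ into it, and suppose $\omega(C+v)\le4$. Every $C'\subseteq C$ for which $N_{C'}(v)$ has maximum degree at most one is four-colorable.
\end{lemma}

\begin{lemma}\label{lem:shape}
Let $D$ be a connected proper subset of a critical graph $J$. If every vertex of $N_J(D)$ is good on $D$, then $D$ is a clique or is triangle-free.
\end{lemma}
\begin{proof}
Suppose $M\ne D$ is a maximal clique of $D$ with $|M|\ge3$. If some attachment does not complete $M$, then by (G2) just one vertex $t\in M$ has a neighbor in $D\setminus M$, and every attachment contacting $M-t$ completes $M$. The vertices of $M-t$ are then simplicial. So $M\cup N_J(D)$ is a clique. If $N_J(D)=\{p\}$, then $J=D+p$, contrary to the coloring bound in Lemma~\ref{lem:good}.

Hence there are at least two attachments. Take $z\in D\setminus M$ with a neighbor $t\in M$; it is adjacent to no attachment. A neighbor $z'\ne t$ of $z$ that is nonadjacent to $t$ would be adjacent to every attachment, by goodness, and hence to $t$. So there is no such $z'$, and $z$ is simplicial.
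\end{proof}

\begin{lemma}\label{lem:contact}
Let $v$ contact a connected set $Y$ containing a critical graph $J$.
\begin{enumerate}[label=(\alph*)]
\item If $v$ is good on $Y$, then $v$ covers $J$ and $\omega(J+v)\ge\chi(J)$.
\item If $v$ misses $J$ and starts no $P_5$ into $Y$, then $\omega(J+p)\ge\chi(J)$ for some $p\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), Lemma~\ref{lem:good} on $Y$ shows that $v$ contacts $J$. Now apply that lemma to $J$, which has no simplicial vertex. For (b), the component of $Y\setminus N(v)$ containing $J$ has an attachment $p\in N_Y(v)$. This vertex is good on the component, so (a) applies.
\end{proof}

\section{Roots of critical subgraphs}\label{sec:roots}

Let $J$ be a critical induced subgraph of $G$. A \emph{root} of $J$ is a vertex that contacts $J$ and starts no $P_5$ into it. \emph{Throughout this section we assume that $J$ together with its roots contains no $K_5$.} Attachments are taken in $J$.

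For a root $v$ write $J_v=N_J(v)$, and call the components of $J\setminus J_v$ the \emph{$v$-components}. Their attachments are good on them. The following facts come from Lemma~\ref{lem:shape} with (G1), from diamond-freeness, and from $P_7$-freeness, respectively.
\begin{enumerate}[label=(R\arabic*)]
\item A $v$-component containing a triangle is a clique. A triangle-free $v$-component is covered by each of its attachments.
\item For adjacent roots $u,v$, the set $J_{uv}=J_u\cap J_v$ is a clique of order at most two, anticomplete to the rest of $J_u\cup J_v$.
\item Let $e,e'$ be edges in different $v$-components. Suppose $p\in J_v$ has exactly one neighbor in $e$ and misses $e'$, while $p'\in J_v$ has exactly one neighbor in $e'$ and misses $e$. Then $p\sim p'$.
\end{enumerate}

\subsection{Two adjacent roots}

\begin{lemma}\label{lem:missed}
If $u,v$ are adjacent roots, every triangle of $J$ missed by $v$ is a $v$-component and is completed by $u$.
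\end{lemma}
\begin{proof}
Let $D$ be the $v$-component containing the triangle, and let $M$ be the maximal clique of $J$ containing $D$. If $u$ completes $M$, then $|M|=3$ and we are done. Otherwise $u$ has at most one neighbor in $M$. Choose distinct $d,d'\in D\setminus J_u$. Each has a neighbor outside $M$, and all such neighbors lie in $J_v$. Each has at most one neighbor in $J_{uv}$. By Lemma~\ref{lem:low} we may therefore assume that $d$ has a neighbor $p\in J_v\setminus(J_u\cup M)$.

The $u$-component $E$ containing $p,d,d'$ is not a clique, so it is triangle-free. Thus $M=D=\{d,d',d''\}$ with $d''\in J_u$. The attachments of $E$ cover $dd'$, so they lie in $J_{uv}+d''$, and none is adjacent to $p$. Hence all neighbors of $p$ in $J$ lie in $E$. As $d''$ covers $E$, they are all adjacent to $d''$, and they form a stable subset of $D\cup J_v$. At most one lies in $D$ and at most one in $J_v$. So $p$ has degree at most two in $J$, a contradiction.
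\end{proof}

Call a root $v$ \emph{odd} if some triangle-free nonbipartite $v$-component $D$ has $N_J(D)=J_v$, and all other $v$-components are single vertices. Then $J_v$ is stable by Lemma~\ref{lem:hole}, so $\chi(J)=4$ by Lemma~\ref{lem:good}. That lemma also shows that every triangle-free $v$-component has at least two attachments, for any root $v$. Moreover,
\begin{equation}\label{eq:odd}
\text{if $v$ is odd, then $|J_v|\ge3$, and if $|J_v|=3$, then some vertex of $J$ completes $J_v$.}
\end{equation}
To see this, color the vertices of $J_v$ differently, and give each other vertex the color of a nonneighbor in $J_v$ if it has one. This coloring is proper because each vertex of $J_v$ covers $D$. The uncolored vertices complete $J_v$ and form a stable set.

\begin{lemma}\label{lem:oddcomp}
Let $u,v$ be adjacent roots, and let $D$ be a triangle-free $v$-component with an odd hole $z_0\cdots z_{n-1}$.
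\begin{enumerate}[label=(\alph*)]
\item If $u$ covers $D$ and completes $z_0z_1$, then $D$ has exactly two attachments. One completes $z_2z_3$ and the other completes $z_{n-2}z_{n-1}$.
\item If $u$ does not cover $D$, then $v$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S=N_J(D)$, a stable set of size at least two. In (a), each $p\in S$ is nonadjacent to $u$ and misses $z_0$ or $z_1$. If it misses $z_0$, the paths $u,z_0,z_{n-1},p,z_j$ show that it misses $z_j$ for all even $j$ with $2\le j\le n-3$. So it completes $z_{n-2}z_{n-1}$. The other case is symmetric, and Lemma~\ref{lem:hole} finishes (a).

For (b), let $u$ miss an edge $e$ of $D$, and let $E$ be the $u$-component containing $e$. It is triangle-free by Lemma~\ref{lem:missed}. It contains the nonempty set $S\setminus J_u$, and its attachments cover $e$, so they lie in $D\cup S$. Each vertex of $S$ forms a triangle with an edge of $D$, so $D\not\subseteq E$. Hence $E$ has an attachment $d\in D$.

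Let $W$ be the set of vertices of $J\setminus(D\cup S)$ with a neighbor in $S\setminus J_u$. Then $W\subseteq E$. A neighbor in $J$ of a vertex $w\in W$ is an attachment of $E$ or, since $d$ covers $E$, is adjacent to $d$. As $w$ misses $D$, this neighbor lies in $S$. So $w$ has at least three neighbors in $S$, and $w\notin J_v$ by (D2). Finally, the attachments of $D\cup W\cup(S\setminus J_u)$ lie in $S\cap J_u$, which has at most one vertex. Since $J$ has no cut vertex, $J=D\cup S\cup W$, and $v$ is odd.
\end{proof}

\begin{lemma}\label{lem:five}
If $\chi(J)=5$, no two roots are adjacent.
\end{lemma}
\begin{proof}
Let $u,v$ be adjacent roots. Suppose a triangle-free $v$-component $D$ is not bipartite. As $v$ is not odd, $D$ has exactly two attachments $p,p'$. Four-color $J\setminus D$. If $p,p'$ have the same color, use the other three colors on $D$. Otherwise give $D\setminus N(p)$ the color of $p$, and use on $N_D(p)$ the two colors absent from $p,p'$. Both cases are impossible. So each $v$-component is bipartite or a triangle.

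Suppose two $v$-components $D,D'$ are triangles. Since $u$ completes them, no vertex of $J$ completes either. For $d\in D\cup D'$ the set $S_d=N(d)\cap J_v$ is stable and has size at least two. The three sets belonging to one triangle are disjoint. For $d\in D$ and $d'\in D'$, (R3) makes $S_d\setminus S_{d'}$ complete to $S_{d'}\setminus S_d$. By (D2), either one difference is empty or both are single vertices. Hence $S_d\cap S_{d'}\ne\emptyset$ for all nine pairs. But then every difference has size at least two, a contradiction.

So at most one $v$-component $D$ is a triangle, and likewise for $u$. A triangle in $J_v$ is missed by $u$, so it is a $u$-component. Thus $J_v$ contains at most one triangle $M$. Choose $d\in D$ and $m\in M$, omitting a vertex whose triangle does not exist. Color $J_v-m$ with $1,2$ so that the neighbors of $d$ receive $1$, and give $d$ color $2$. The neighbors of $m$ in $J\setminus M$ are adjacent to $u$, so they form a stable set. By (R1), they lie on one side of each bipartite $v$-component. The uncolored vertices, including $m$, can therefore be colored with $3,4$, a contradiction.
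\end{proof}

For the rest of this section $\chi(J)=4$. Given adjacent roots $u,v$, call an edge of $J_v$ \emph{tight} if it is a $u$-component.

\begin{lemma}\label{lem:palette}
Let $u,v$ be adjacent roots that both contact every triangle of $J$, and suppose $B=J\setminus J_v$ is bipartite. Then there are two distinct tight edges such that an attachment of one is adjacent to an attachment of the other.
\end{lemma}
\begin{proof}
Suppose not. By (R2), $J_v$ has no triangle, so it has maximum degree at most one. We shall color $B$ with $1,2$ so that every edge of $J_v$ has an end whose neighborhood in $B$ is monochromatic. That end takes the other of these colors and the rest of $J_v$ takes color $3$, a contradiction.

Put $L=B\setminus J_u$. The ends of an edge of $J_v$ have disjoint neighborhoods in $B$. If $p\in J_v$ lies in no triangle of $J$, then by (R1) its neighborhood in each component of $B$ that it contacts is one whole side.

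\emph{If $J_{uv}$ is an edge $pp'$, one of its ends lies in no triangle of $J$.} Otherwise $p,p'$ complete edges $e,e'$ of $L$, and each misses the other edge. By (R1), $e,e'$ lie in different $v$-components and in different $u$-components. As $J$ has no cut vertex, the two $v$-components have attachments $y,y'\notin J_{uv}$. These have exactly one neighbor in $e,e'$, respectively, and so belong to the two different $u$-components. This contradicts (R3).

\emph{If $pp'\ne J_{uv}$ is an edge of $J_v$, neither end lies in a triangle of $J$.} Let $H$ be the $u$-component containing $pp'$. Suppose $px\ell$ is a triangle. We may assume $x\in J_u$ and $\ell\in L$. Then $p'$ misses the component of $B$ containing $x\ell$. Take $z\in N_B(p')$. If $z\in J_u$, it is an attachment of $H$ missing $p\ell$. If $z\in L$, then $x$ is an attachment of $H$ missing its edge $p'z$. Both contradict (R1).

\emph{Crossed edges.} An edge $pp'\ne J_{uv}$ needs no attention if one of its ends contacts only one component of $B$. If neither end does and the edge is not tight, call it \emph{crossed}. For a crossed edge let $P,P'$ be the neighborhoods of $p,p'$ in $J_u$, and $P_L,P'_L$ their neighborhoods in $L$. By (R1), $P\cup P'=N_J(H)$, the set $P$ is complete to $P'_L$, and $P'$ is complete to $P_L$. Both $P\cup P'$ and $P_L\cup P'_L$ are nonempty. If one of the four sets were empty, then $N_B(p)$ or $N_B(p')$ would have a common neighbor in $B$. So all four are nonempty, and $P\cup P'_L$ and $P'\cup P_L$ are two components of $B$, with these sides.

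Another crossed edge in $H$ gives the same two components, since they are determined by $N_J(H)$. A crossed edge in another $u$-component $H'$ would give two different components, since $P_L\cup P'_L\subseteq H$. Then $N_J(H)$ and $N_J(H')$ would be anticomplete, contrary to (R3) for $u$. So every crossed edge has an end whose neighborhood in $B$ is $P\cup P_L$.

\emph{The coloring.} Select that end of each crossed edge. From each tight edge select an end, taking one that misses the side $P'$ if crossed edges exist. By our supposition, the neighbors in $B$ of the selected ends form a stable set $S_1$. If $J_{uv}$ is an edge, let $S_2\subseteq L$ be the neighborhood in $B$ of an end lying in no triangle; otherwise let $S_2=\emptyset$. The sets $S_1,S_2$ are disjoint, because $J_{uv}$ misses $H$. Each is a stable union of sides. So $B$ has a two-coloring with $S_1$ colored $1$ and $S_2$ colored $2$, as required.
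\end{proof}

\subsection{Three roots}

\begin{lemma}\label{lem:three}
Let $u,v,s$ be distinct roots, with $v$ adjacent to $u$ and $s$. Then $v$ contacts every triangle of $J$. If $J_v$ is triangle-free, then so do $u$ and $s$, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $J\setminus J_v$ is bipartite.
\item All three roots are odd. Every odd hole of $J\setminus J_v$ has length five, and each of $u,s$ has exactly two neighbors on it, which are nonadjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:missed}, a triangle missed by $v$ would form a $K_5$ with $u,s$, and a triangle missed by $u$ or $s$ lies in $J_v$. Now let $J_v$ be triangle-free, and let a $v$-component $D$ contain an odd hole $Z$.

If one of $u,s$ covers $D$, then $D$ has two attachments. So $v$ is not odd, by \eqref{eq:odd}, and both $u,s$ cover $D$. By Lemma~\ref{lem:oddcomp}(a), the two edges of $Z$ completed by the attachments arise from the edge completed by $u$ by rotating two steps each way. The same holds for $s$. As $|Z|$ is odd, $u$ and $s$ complete the same edge, contrary to Lemma~\ref{lem:hole}. Hence $v$ is odd and $J_v$ is stable.

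Let $w\in\{u,s\}$. If $J\setminus J_w$ were bipartite, Lemma~\ref{lem:palette} would give two adjacent vertices in $J_v$. So some $w$-component is not bipartite. The stable set $J_v$ cannot meet all its edges, so $w$ is odd. Since $J_w$ is stable, $w$ misses an edge of $Z$, and every vertex of $J_w$ covers that edge. Thus only the two vertices of $Z$ next to this edge can lie in $J_w$. Also $w$ contacts $Z$, because it contacts the triangle formed by a vertex of $J_v\setminus J_w$ and an edge of $Z$. Being a root, $w$ misses no three consecutive vertices of $Z$. This gives (b).
\end{proof}

\begin{lemma}\label{lem:triangle}
No three roots are pairwise adjacent.
\end{lemma}
\begin{proof}
Let $u,v,s$ be such roots. They all contact every triangle of $J$, so $J_v$ is triangle-free by (R2). By (D1), $J_{uv}=J_{vs}=J_{us}$.

In case (a) of Lemma~\ref{lem:three}, Lemma~\ref{lem:palette} gives a tight edge $e$, which $s$ misses. An attachment of the $s$-component containing $e$ contacts $e$, so it lies in $J_u\cap J_s=J_{uv}$. This contradicts (R2).

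In case (b), label an odd hole $z_0\cdots z_4$ of $J\setminus J_v$ so that $z_0,z_3\in J_u$ and $z_1,z_4\in J_s$. A vertex of $J_{uv}$ would cover the hole while missing these four vertices, so $J_{uv}=\emptyset$. Each vertex of $J_v$ therefore completes an edge of the hole contacted by both $u$ and $s$. By \eqref{eq:odd}, $J_v=\{p_1,p_2,p_3\}$, with neighborhoods
\[
\{z_0,z_1,z_3\},\qquad\{z_3,z_4,z_1\},\qquad\{z_4,z_0,z_2\}
\]
on the hole, and some $d\in J$ completes $J_v$. This vertex is not on the hole, and it misses $z_0,z_4$ by (D3). Since $u$ is odd and $z_0$ misses the edge $dp_2$, we have $d\in J_u$. Since $s$ is odd and $z_4$ misses $dp_1$, we have $d\in J_s$. This contradicts $J_{us}=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $Q$ be a maximal clique with $q\ge4$, and let $J\subseteq F_I$. Suppose that roots $u,v,s\in A_I$ form an induced path in this order, and that $u,s$ have different owners. Then $v$ completes a triangle of $J$, and $v$ is the only root adjacent to $u$.
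\end{lemma}
\begin{proof}
A triangle in $J_v$ is missed by $u$, so every root adjacent to $u$ completes it. Hence the second claim follows from the first. Suppose $J_v$ is triangle-free. We may assume $s\in A_1$ and $v\in A_2$, exchanging $u,s$ if necessary. The vertex $u$ is good on $J\setminus J_s$, since a $P_4$ from $u$ would extend through the owner of $u$, then $q_1$ and $s$.

Suppose $J\setminus J_v$ is bipartite. By this goodness, the attachments of a tight edge missed by $s$ lie in the stable set $J_u\cap J_s$. So one of the two tight edges given by Lemma~\ref{lem:palette} is $J_{vs}$, and the other, $e$, is missed by $s$. An attachment $x$ of $J_{vs}$ lies in $J_u\setminus J_s$. By (R3), $x$ is adjacent to every attachment of $e$. There are at least two of these and they are nonadjacent, contrary to (D2) at $u$.

Thus case (b) of Lemma~\ref{lem:three} holds. Write an odd hole of $J\setminus J_v$ as $\ell,\ell',x',m,x$, where $x,x'\in J_s$. The vertex $u$ misses $\ell\ell'$: otherwise it would cover the nonbipartite $s$-component by (G1), although $J_u$ is stable. By \eqref{eq:odd}, some $p\in J_v\setminus J_s$ does not complete $\ell\ell'$, say $p\sim\ell$.

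The path $q_1,s,v,p,\ell,\ell'$ is induced, so every $q_j$ with $j\ge3$ contacts $\{p,\ell,\ell'\}$. Hence $u\in A_2$, and we may assume that $q_3$ contacts $\ell\ell'$. It completes this edge, as otherwise $u,v,s,q_1,q_3$ and the edge would induce $P_7$. Therefore $q=4$ and $p\in A_4$. The paths
\[
q_4,q_2,v,s,x,\ell,\ell'\qquad\text{and}\qquad q_4,q_2,v,s,x',\ell',\ell
\]
force $x,x'\in A_4$. As $p$ covers the hole, it is adjacent to $x'$ and to one of $x,m$. If $p\sim x$, then $x,p,x'$ is an induced path in $A_4$. If $p\sim m$, then $m\in A_4$ by (D1), and $x,m,x'$ is such a path. Both contradict (D2).
\end{proof}

An \emph{obstruction} in $A_I$ is a triangle, or a path $r,u,v,s$ in which $u$ and $s$ are nonadjacent and have different owners. The last two lemmas combine as follows.

\begin{corollary}\label{cor:obs}
If $q\ge4$ and $J\subseteq F_I$ is $4$-critical, no obstruction in $A_I$ consists of roots of $J$.
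\end{corollary}

\section{Clique number four}\label{sec:four}

In this section $G$ is $7$-critical with $\omega(G)=4$. The notation $A_I,F_I$ refers to a four-clique $Q$.

\subsection{Odd cycles among attachments}

\begin{lemma}\label{lem:sep}
Every set anticomplete to an edge is four-colorable. Consequently, if $|I|=2$ and $Y$ is a component of $F_I$ with an edge, then $N(Y)\cap A_I$ is not bipartite.
\end{lemma}
\begin{proof}
Suppose a $5$-critical graph $J$ is anticomplete to an edge. Let $X$ be the component of $G-(J\cup N(J))$ containing this edge, and put $S=N(X)$. Every vertex of $S$ contacts $J$, and is bad on $J$ by Lemma~\ref{lem:contact}(a). So it is good on every component of $G-S$ other than the component $C$ containing $J$. Those components are four-colorable by Lemma~\ref{lem:good}.

The vertices of $S$ completing $X$ form a clique $S_0$ of order at most two. The set $S_1=S\setminus S_0$ is nonempty, as $G$ has no clique cutset. Each of its vertices starts a $P_3$ into $X$, so it misses $S_0$ by (D2) and starts no $P_5$ into $C$. By Lemma~\ref{lem:five}, $S_1$ is stable. Color $S$ with $5$, except for at most one vertex $s_0\in S_0$, which gets $6$. Fix $u\in S_1$. From each triangle of $N_C(u)$ take a vertex nonadjacent to $s_0$ and color it $6$. Lemma~\ref{lem:matching} four-colors the rest of $C$, so $G$ is six-colorable, a contradiction.

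For the second claim, every component of $G-N(Y)$ is anticomplete to an edge, so $N(Y)$ is not bipartite. Its vertices outside $A_I$ are at most two vertices of $Q$, and these miss $A_I$.
\end{proof}

An \emph{arch} of the edge $q_1q_2$ is an induced path $x,u,v,y$ with $u,v$ in one of $A_1,A_2$ and $x,y$ in the other. A triangle in $A_1\cup A_2$ lies in one class. An odd hole in $A_1\cup A_2$ has an edge inside one class, so it contains an arch by (D2). In particular, every nonbipartite subset of $A_1\cup A_2$ contains an obstruction.

\subsection{An edge contacting all other four-cliques}

\begin{lemma}\label{lem:arch}
If a four-clique $R$ is anticomplete to $q_1q_2$, then $q_1q_2$ has no arch.
\end{lemma}
\begin{proof}
Let $P=x,u,v,y$ be any arch, say with $u,v\in A_1$. Call a vertex of $R$ \emph{matched} if it is adjacent to $q_3$ or $q_4$. No vertex of $R$ completes $uv$.

\emph{Claim 1. At most two vertices of $R$ contact $P$, and every matched vertex does.}

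Call $y,v,u$ \emph{regular} if every matched vertex contacts it and $N_R(u)\subseteq N_R(y)$. Define this for $x,u,v$ symmetrically. It suffices to show that both paths are regular. Let $R_0\ne\emptyset$ be the set of vertices of $R$ missing $y,v,u$. If $r\in N_R(u)\setminus N_R(y)$ and $r_0\in R_0$, the paths
\[
q_j,q_2,y,v,u,r,r_0\qquad(j=3,4)
\]
show that both $r$ and $r_0$ are matched. So if $y,v,u$ is not regular, some $r_0\in R_0$ has a neighbor $q_j$. The paths $u,v,y,q_2,q_j,r_0,r_0'$ with $r_0'\in R_0-r_0$ then give $R_0=\{r_0\}$. Hence $y,v,u$ have distinct neighbors in $R$, and the two matched vertices are $r_0$ and the neighbor of $u$. The neighbor of $v$ is unmatched, so $x,u,v$ is regular by the symmetric statement. But then $x$ is adjacent to both $r_0$ and the neighbor of $v$, which is impossible.

\emph{Claim 2. Let $r_1r_2$ be an edge of $R$ anticomplete to $Q\cup P$. Let $Y$ be the component containing $Q\cup P$ of the set of vertices missing $r_1r_2$. Then $N(Y)\setminus R\subseteq A_1\cup A_2$.}

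Suppose $c\in N(Y)\setminus(R\cup A_1\cup A_2)$. It starts no $P_5$ into $Y$. By symmetry it misses $q_3$ and $u$. The paths
\[
c,x,u,q_1,q_3;\qquad c,v,u,x,q_2;\qquad c,y,v,q_1,q_3
\]
show in turn that it misses $x,v,y$. Let $D$ be the component of $Y\setminus N(c)$ containing $P\cup\{q_1,q_2,q_3\}$. It has an attachment in $Y$, which is good on $D$. By (G2) this attachment completes $Q\cap D$, so it is $q_4$. But $q_4,q_2,x,u$ is induced. This proves Claim 2.

Claim 1 provides an edge $r_1r_2$ as in Claim 2. Apply Lemma~\ref{lem:sep} to $R$ and $Y$, and take a shortest odd cycle $Z$ in $N(Y)\setminus R\subseteq A_1\cup A_2$. If $Z$ were a triangle, one of $q_1,q_2$ and one of $r_1,r_2$ would complete it, contrary to (D3). So $Z$ contains an arch of $q_1q_2$ and an arch $P'$ of $r_1r_2$. The first misses $R\setminus\{r_1,r_2\}$, so by Claim 1 no vertex of $R$ is matched.

Now $q_3q_4$ is anticomplete to $R\cup P'$. Apply Claim 2 with the cliques exchanged, and let $Y'$ be the resulting component. As $G$ has no clique cutset, $Y'$ has an attachment in $A_3\cup A_4$, and Claim 2 makes it adjacent to $r_1$ or $r_2$. This vertex lies in $N(Y)\setminus R$ but not in $A_1\cup A_2$, a contradiction.
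\end{proof}

\begin{lemma}\label{lem:edge}
Some edge of a four-clique is anticomplete to no four-clique.
\end{lemma}
\begin{proof}
Suppose not. By Lemmas~\ref{lem:sep} and~\ref{lem:arch}, every edge of a four-clique has an end lying in a second four-clique. So every four-clique has at least three such vertices. Choose $Q$ with triangles in both $A_1$ and $A_2$. Let $R$ be a four-clique in $F_{\{1,2\}}$, lying in the component $Y$. By the same two lemmas we may assume that $N(Y)\cap A_1$ contains a triangle $B$.

For $r\in R$ put $Y_r=N_Y(r)\setminus R$. If $r$ lies in a second four-clique, one of the other three vertices of that clique misses $q_1q_2$. So at least three of the sets $Y_r$ are nonempty.

Call $c\in B$ \emph{wide} if it has a neighbor $p\in Y_r$ for some $r\not\sim c$. Then $c$ is adjacent to every $p'\in Y_{r'}$ with $r'\ne r$ and $r'\not\sim c$. Otherwise, taking $r''\in R\setminus\{r,r'\}$ nonadjacent to $c$, one of
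\[
c,p,r,r',p'\qquad\text{and}\qquad c,p,p',r',r''
\]
is a $P_5$ into $Y$. Applying this twice, a wide vertex completes $Y_r$ for every $r$ that it misses. Two wide vertices would thus have a common neighbor in $Y$, which is impossible by (D1). So two vertices $u,v\in B$ are not wide. Both contact $R$, since otherwise a shortest path to $R$ through $Y$ would have at least three edges and would extend inside $R$. Their neighbors in $R$ are distinct.

From a triangle of $A_2$ take a vertex $g$ missing $u,v$. We may assume that $g$ misses the neighbor $r$ of $u$ in $R$. Choose $r'\ne r$ nonadjacent to $g$ with a vertex $p\in Y_{r'}$, and choose $r''\in R\setminus\{r,r'\}$ nonadjacent to $g$. Then $u\not\sim p$, and one of
\[
p,r',r,u,q_1,q_2,g\qquad\text{and}\qquad r'',r,u,q_1,q_2,g,p
\]
is an induced $P_7$.
\end{proof}

\begin{theorem}\label{thm:four}
No $7$-critical $\{P_7,\mathrm{diamond}\}$-free graph has clique number four.
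\end{theorem}
\begin{proof}
By Lemma~\ref{lem:edge}, choose $Q$ so that $F_{\{1,2\}}$ has no $K_4$. The set $A_1\cup A_2$ has none either. By \eqref{eq:split}, one of these two sets contains a $4$-critical graph $J$. Put $I=\{1,2\}$ in the first case and $I=\{3,4\}$ in the second, and let $Y$ be the component of $F_I$ containing $J$.

No vertex of $Y$ completes a triangle of $J$. This is clear in the first case, and in the second the triangle is already completed by $q_1$ or $q_2$. By Lemma~\ref{lem:contact}(b), every vertex of $N(Y)\cap A_I$ is a root of $J$. By Lemma~\ref{lem:sep} this set contains an obstruction, contrary to Corollary~\ref{cor:obs}.
\end{proof}

\section{Pairs of large cliques}\label{sec:pairs}

In this section $G$ is $(k+1)$-critical for some $k\ge6$. Let $Q,R$ be distinct maximal cliques, and put $K=Q\cup R$. The other vertices are \emph{exterior}; each has at most one neighbor in $Q$ and at most one in $R$. Given an induced path $x,y,z$ of exterior vertices, a vertex of $K$ is a \emph{private neighbor} of an end if it is adjacent to that end and to neither other vertex. The path is \emph{private} if one of its ends has a private neighbor.

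\begin{lemma}\label{lem:private}
The graph $G-K$ is nonempty, and each of its components contains a private path.
\end{lemma}
\begin{proof}
First, no nonempty clique $E$ has all its attachments in at most two maximal cliques disjoint from $E$. Suppose one does. Then $|E|\ge2$ by the degree bound. Color $G-E$ with $k$ colors, and discard the colors of the at most two vertices completing $E$. There remain $n\ge\max\{4,|E|\}$ colors. At most two are forbidden at each vertex of $E$, and each is forbidden at no more than two vertices. Since $n-2\ge n/2$, Hall's theorem extends the coloring to $E$. (A related statement for three cliques joined by matchings appears in~\cite{ACK}.)

Taking $E=R\setminus Q$ shows that $G\ne K$. Also no component $E$ of $G-K$ is a clique. If $E$ has no private path, its attachments are good on it. So it is triangle-free by Lemma~\ref{lem:shape}, and every attachment covers it. Attachments from the same clique have disjoint neighborhoods in $E$. Hence either $|N(E)|\le2$ and $\chi(E)\le3$, or $|N(E)|\le4$ and $E$ is bipartite. In both cases a $k$-coloring of $G-E$ extends.
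\end{proof}

\subsection{Edges between two large cliques}

If $Q,R$ are disjoint, the edges between them form a matching. We call them \emph{cross edges} and call their ends \emph{matched}.

\begin{lemma}\label{lem:heavy}
Let $Q,R$ be disjoint, each of order at least five.
\begin{enumerate}[label=(\alph*)]
\item Every private path contacts every cross edge.
\item If one end of a private path has a private neighbor $t\in Q$ and the other has a private neighbor $r\in R$, then $t\sim r$.
\item There are at most three cross edges.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x,y,z$ miss a cross edge $t_0r_0$, where $t_0\in Q$ and $x$ has a private neighbor $t\in Q$. For each other $r\in R$ missing the path, the sequence $z,y,x,t,t_0,r_0,r$ forces $r\sim t$. So the vertices of $R$ missing the path are exactly $r_0$ and a neighbor of $t$. Hence $x,y,z$ have distinct neighbors in $R$, and both ends have private neighbors there. By symmetry, the only vertex of $Q-t_0$ missing the path is adjacent to both of these, which is impossible.

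(b) Suppose $t\not\sim r$. At least two vertices of each clique miss the path. Among them choose $t'\in Q$ nonadjacent to $r$ and $r'\in R$ nonadjacent to $t$. By (a), $t'\not\sim r'$, so the path extends by $t,t'$ and $r,r'$ to an induced $P_7$.

(c) Suppose there are at least four cross edges. A \emph{cell} is a cross edge or an unmatched vertex of $K$. Consider the vertices of $K$ adjacent to an end of a private path but not to its middle. If they meet three cells, then by (b) they consist of two private neighbors in one clique and a common neighbor of the ends in the other. Therefore
\begin{equation}\label{eq:cells}
\text{a private path contacts at most five cells, and if five, each of its edges contacts four.}
\end{equation}
Every unmatched vertex $t$ contacts a private path. Indeed, $t$ contacts a component $E$ of $G-K$. If $t$ is bad on $E$ the claim is clear, and otherwise $t$ contacts every induced $P_3$ of $E$ by Lemma~\ref{lem:good}.

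Call an edge of a component $E$ \emph{bent} if it lies in an induced $P_3$ of $E$, that is, if one of its ends is not simplicial in $E$. Any two bent edges of $E$ are linked by a sequence of edges in which consecutive edges form an induced $P_3$. This holds for the edges at one nonsimplicial vertex by (D2), and the nonsimplicial vertices induce a connected graph. Note also that the two edges of a nonprivate induced $P_3$ have the same neighbors in $K$.

\emph{At least five cross edges.} By (a) and \eqref{eq:cells}, no vertex is unmatched and $|Q|=|R|=5$. Following the sequences above from a private path, we see that every bent edge contacts four cells. Every exterior vertex lies on a bent edge, so it has nonadjacent neighbors in $Q$ and $R$. Every maximal clique of $G-K$ contains a bent edge, so no vertex of $Q$ completes an exterior edge. Hence the five classes of $Q$ are stable and contain all of $G-Q$. Giving $A_i$ the color of $q_{i+1}$, with indices modulo five, colors $G$ with five colors, a contradiction.

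\emph{Exactly four cross edges.} Fix an unmatched $t\in Q$ and a private path $P$ contacting it. Then $P$ contacts five cells. It has an edge $xy$ with $x\sim t$, and $y$ has a neighbor $r'\in R$ nonadjacent to $x$. Let $w$ be any exterior neighbor of an unmatched vertex $r\in R$. By the degree bound there are at least two choices of $w$.

No private path contacts both $t$ and $r$. Following the sequences again, no bent edge contacts both. In particular $w\not\sim t$. Choose $t'\in Q-t$ nonadjacent to $w,y,r'$. The sequence $w,r,r',y,x,t,t'$ shows that $w$ contacts $xy$. It completes $xy$, as otherwise these three vertices form a private path contacting $t$ and $r$. Since $wx$ is not bent, $x$ is simplicial in $G-K$, so $P=x,y,z$ for some $z$. By (b) applied to $w,y,z$, the neighbor $t''$ of $z$ in $Q$ is adjacent to $w$. Two choices of $w$ form a triangle with $y$, so $t''\sim y$ by (D1). This contradicts \eqref{eq:cells}.
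\end{proof}

\subsection{The neighbors of two large cliques}

\begin{proposition}\label{prop:pair}
Suppose that $|Q|\ge|R|\ge5$, or that $|Q|\ge5$, $|R|=4$ and three vertices of $Q$ miss $R$. Then there are sets $T^*\subseteq Q\setminus R$ and $U^*\subseteq R\setminus Q$, with $|T^*|\ge|Q|-2$ and $|U^*|\ge|R|-2$, such that $N(T^*)\setminus Q$ and $N(U^*)\setminus R$ are stable sets of exterior vertices, complete to each other.
\end{proposition}
\begin{proof}
We choose anticomplete sets $T\subseteq Q$ and $U\subseteq R$ as follows.
\begin{enumerate}[label=(\roman*)]
\item If $Q$ meets $R$, let $T=Q\setminus R$ and $U=R\setminus Q$.
\item If they are disjoint and $Q$ has at least three unmatched vertices, let $T$ be the set of these. Let $U$ consist of the vertices of $R$ with an exterior neighbor. Then $U=R$ if $|R|\le5$, and $|R\setminus U|\le1$ in general by Lemma~\ref{lem:low}.
\item Otherwise, by Lemma~\ref{lem:heavy}, $|Q|=|R|=5$ and there are three cross edges. Delete a matched vertex from $R$ to get $U$. Let $T$ consist of its neighbor in $Q$ and the two unmatched vertices of $Q$.
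\end{enumerate}
In each case $|T|\ge3$ and $|U|\ge4$. The set of exterior neighbors of a vertex of $T$ is a \emph{row}, and that of a vertex of $U$ is a \emph{column}. All rows and columns are nonempty. By Lemma~\ref{lem:low}, or by the degree bound in case (iii),
\begin{equation}\label{eq:rows}
\text{no two rows are single vertices adjacent to each other.}
\end{equation}
Two exterior vertices are \emph{separate} if they share no row and no column. An ordered pair $(x,y)$ is \emph{opposite} if $x$ is in a row, $y$ is in a column, and they are separate.

\emph{Rule 1. In a private path $x,y,z$, it is impossible that $x$ has a private neighbor $t\in T$ and $z$ has a private neighbor $r\in U$.}

Take any $r'\in U$ missing the path. Each $t'\in Q$ missing the path contacts $rr'$, by the sequence $t',t,x,y,z,r,r'$. So $|T|=3$, the path meets all three rows, and $Q\setminus T$ consists of two vertices matched to $r$ and $r'$. This determines $r'$, so the path also meets three columns. Let $t_z\in T$ be the neighbor of $z$, let $r_x\in U$ be the neighbor of $x$, and let $t'\in Q$ be the neighbor of $r$. Then $t',t_z,z,y,x,r_x,r'$ is an induced $P_7$.

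\emph{Rule 2. Let $(x,y)$ be opposite with $x\sim y$. If $(w,y)$ is opposite and $w,x$ are in different rows, then $w\sim y$. If $(x,w)$ is opposite and $w,y$ are in different columns, then $w\sim x$.}

In the first statement, suppose $w\not\sim y$. Then $w\not\sim x$ by Rule 1. An induced $P_7$ runs from $w$ through two vertices of $T$, then $x$ and $y$, and ends with two vertices of $U$. The second statement is symmetric, unless no vertex of $T$ misses $w,x,y$. In that case these vertices lie in three different rows. The first statement gives $w\sim y$, and then Rule 1 gives $w\sim x$.

\emph{Full triples.} Call three pairwise separate vertices $w,x,w'$ a \emph{full triple} if $w,x$ are in rows and $x,w'$ are in columns. They are not stable, since otherwise they induce $P_7$ with two vertices of $T$ and two of $U$. By Rule 2 they form a triangle. We show that no full triple exists.

Let $M$ be a maximal clique of $G-K$ containing a full triple. Its vertices are pairwise separate by (D1). Suppose $a$ lies in a column disjoint from $M$. By Rule 2 it is adjacent to every vertex of $M$ lying in a row that does not contain $a$. So $M$ meets exactly two rows, and $a$ lies in one of them. The same holds with rows and columns exchanged. Thus, if $M$ avoids some row or column, it meets exactly two of each. We then obtain separate vertices $a,a'$, each in a row and a column, and each separate from two members of the triple. With one member of the triple they form a full triple meeting three rows or three columns.

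We may therefore choose $M$ to meet every row and column. A vertex outside $M$ lying in a row is separate from at least two vertices of $M$ lying in columns. By Rule 2 it is adjacent to both, which is impossible. So every row is a single vertex of $M$, contrary to \eqref{eq:rows}.

\emph{One exceptional row and column.} Form a bipartite graph on $T\cup U$ by joining vertices with a common exterior neighbor. It has no matching of size three. If it has a matching of size two, every vertex is incident with an edge, since otherwise there is a full triple. By K\H onig's theorem, some $t_1\in T$ and $r_1\in U$ together meet all its edges. Put $T'=T-t_1$ and $U'=U-r_1$. Let $L$ be the union of the rows of $T'$, and $L'$ the union of the columns of $U'$. Then $L\cap L'=\emptyset$ and every pair in $L\times L'$ is opposite. By Rule 2, $L$ and $L'$ are complete or anticomplete.

\emph{The anticomplete case.} No component of $G-K$ meets both $L$ and $L'$. Otherwise a shortest path between them would extend by two vertices of $T'$ and two of $U'$ to an induced path on at least seven vertices. Let $Y$ consist of $U'$ and the components of $G-K$ meeting $L'$. Put $S=N(Y)\subseteq K\setminus T'$, and let $X$ be the component of $G-S$ containing $T'$. Each vertex of $S$ is good on $X$ or on $Y$.

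By (G2), a vertex of $S$ good on $Y$ completes $U'$, so it lies in $R$. Lemma~\ref{lem:private} gives an induced path $r,y,y'$ with $r\in U'$ and $y,y'$ exterior, and such a vertex must be adjacent to $y'$. So at most one vertex of $S$ is good on $Y$. In the same way, at most one vertex of $S\cap Q$ is good on $X$. Hence $Q\setminus S$ is a maximal clique of $X$ of order at least three. By (G2), every attachment of $X$ that is good on $X$ lies in $Q$. As $G$ has no clique cutset, $N(X)$ consists of two nonadjacent vertices, one good on $X$ and one bad on $X$. The latter is good on all other components of $G-N(X)$.

Let $D$ be any component of $G-N(X)$, and write $N(X)=\{a,b\}$ with $a$ good on $D$. The set $D\setminus N(a)$ is stable, since otherwise Lemma~\ref{lem:good} gives a simplicial vertex of $G$. Color this set and $a$ with $1$, and color $b$ with $2$. Color each maximal clique of $N_D(a)$ with $2,\dots,k$, avoiding $2$ on the at most one neighbor of $b$. After permuting colors, these colorings combine into a $k$-coloring of $G$, a contradiction.

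\emph{The complete case.} If $L$ or $L'$ had an edge, $L\cup L'$ would be a clique and the rows of $T'$ would be single vertices, contrary to \eqref{eq:rows}. So both sets are stable.

Case (iii) is now impossible. Take $x\in L$ and $y\in L'$ adjacent to unmatched vertices of $T'$ and $U'$, respectively. They miss some cross edge $t_0r_0$, where $t_0\in Q$. Take $y'\in L'$ outside the column of $y$ and nonadjacent to $r_0$. By Lemma~\ref{lem:heavy}(a) for the path $y,x,y'$, the vertex $t_0$ is a private neighbor of $y'$. This contradicts Lemma~\ref{lem:heavy}(b).

In case (i), and in case (ii) with at most one cross edge, let $T^*=T'$ and let $U^*$ consist of the vertices of $U'$ missing $Q\setminus R$.

There remains case (ii) with at least two cross edges. Take $x,x'\in L$ in different rows, let $t\in T'$ be the neighbor of $x$, and let $y\in L'$. The path $x',y,x$ contacts at most two vertices of $R$. It contacts every cross edge $t_0r_0$, since otherwise $x',y,x,t,t_0,r_0$ extends in $R$ to an induced $P_7$. So every cross edge contains $r_1$ or a neighbor of $y$. In particular some vertex of $U'$ is unmatched. Taking $y$ in the column of any such vertex, we find that there are exactly two cross edges, that $r_1$ is matched, and that $y$ lies in no row.

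Let $T^*=T$, and let $U^*\subseteq U'$ be the set of unmatched vertices of $R$. By Rule 2, a vertex $w$ in the row of $t_1$ completes every column of $U^*$ not containing $w$. As $|U^*|\ge2$ and $L'$ is stable, $w\notin L'$. So all rows are complete to all columns of $U^*$, and the union of the rows is stable by (D3).
\end{proof}

\begin{corollary}\label{cor:two}
At most two maximal cliques of $G$ have order at least five, and some stable set meets all of them.
\end{corollary}
\begin{proof}
Suppose $Q_1,Q_2,Q_3$ are such cliques, and apply Proposition~\ref{prop:pair} to each pair. At least $|Q_i|-4$ vertices of $Q_i$ belong to both sets chosen in $Q_i$. Their neighbors outside $Q_i$ form a stable set $L_i$. It has at least two vertices, by the degree bound when $|Q_i|=5$. The sets $L_1,L_2,L_3$ are pairwise complete, so they contain a diamond. If there are two such cliques, a vertex of $T^*$ and a vertex of $U^*$ form the required stable set.
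\end{proof}

\section{Clique numbers five and six}\label{sec:five}

In this section $G$ is $7$-critical, and $Q$ is a maximum clique of order $q\in\{5,6\}$.

\begin{lemma}\label{lem:unique}
No other maximal clique has order at least five. If $|I|=q-2$, then $A_I$ is not stable. If $|I|\ge3$, then $F_I$ contains no $K_4$.
\end{lemma}
\begin{proof}
The last claim follows from the first two and Proposition~\ref{prop:pair}. Suppose one of the first two fails. If $R$ is a second maximal clique of order at least five, take $T^*,U^*$ from Proposition~\ref{prop:pair}, and label $Q$ so that $q_3,\dots,q_q\in T^*$ and $Q\cap R\subseteq\{q_1\}$. Choose $r_2\in U^*$. Let $r_1=q_1$ if the cliques meet, and choose $r_1\in U^*-r_2$ otherwise. If there is no such $R$, label $Q$ so that $A_3\cup\dots\cup A_q$ is stable, and put $r_1=q_1$ and $r_2=q_2$.

Let $I=\{3,\dots,q\}$. Give color $5$ to the stable set $A_I\cup\{q_1,r_1\}$, color $6$ to $\{q_2,r_2\}$, and distinct colors from $1,\dots,4$ to $q_3,\dots,q_q$.

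Each component $C$ of $F_I\setminus\{r_1,r_2\}$ has an attachment $u\in A_I$. Indeed, if $C$ has an attachment in $U^*$, then it meets $N(U^*)\setminus R$, since $|U^*|\ge3$; and this set is complete to $A_I$. Otherwise $N(C)\subseteq A_I\cup\{q_1,q_2\}$, and $G$ has no clique cutset. By Corollary~\ref{cor:two}, $\omega(C+u)\le4$. Neither $q_2$ nor $r_2$ is adjacent to $u$, so each triangle of $N_C(u)$ has a vertex missing both. Color one such vertex of each triangle with $6$. Lemma~\ref{lem:matching} colors the rest of $C$ with $1,\dots,4$. Thus $G$ is six-colorable, a contradiction.
\end{proof}

It follows that the assumption of Section~\ref{sec:roots} holds for every critical $J\subseteq F_I$ with $|I|\ge2$. Also, no union of three classes contains a $K_4$.

\begin{lemma}\label{lem:allroots}
Let $J\subseteq F_I$ be $4$-critical. Suppose that $|I|\ge3$, or that $|I|=2$ and $J$ lies in a union of three classes. Then every vertex of $A_I$ is a root of $J$.
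\end{lemma}
\begin{proof}
First let $|I|\ge3$, and let $Y$ be the component of $F_I$ containing $J$. By Lemma~\ref{lem:contact}(b) it suffices to show that $A_I\subseteq N(Y)$. At most one attachment of $Y$ is good on $Y$, since by Lemma~\ref{lem:contact}(a) two would form a $K_5$ with a triangle of $J$.

Suppose $u\in A_i$ is bad on $Y$, where $i\in I$. Let $w\in A_j$ with $j\in I-i$, and take $l\in I\setminus\{i,j\}$. If $w$ missed $Y$, one of $w,q_j,q_i$ and $q_l,q_j,w$ would extend a $P_4$ from $u$ to an induced $P_7$. So all of $A_I\setminus A_i$ contacts $Y$. One of these vertices is bad on $Y$, so all of $A_i$ contacts $Y$ too.

Otherwise, as $G$ has no clique cutset, $Y$ has exactly one attachment $u$ in $A_I$. It is good on $Y$, and the other attachments lie in $Q$ and are bad on $Y$. Choose $j\in I$ with $u\notin A_j$, and $w\in A_j$. As $w$ has at most two neighbors in $A_j$, it has a neighbor $w'\notin Q\cup A_j\cup\{u\}$. Each attachment $q_i$ of $Y$ is adjacent to $w'$, since otherwise $w',w,q_j$ extends a $P_4$ from $q_i$. So $|N(Y)|\le2$. By Lemma~\ref{lem:good}, $Y$ is four-colorable, and a six-coloring of $G-Y$ extends. This is a contradiction.

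Now let $J$ lie in a union of three classes. If it meets at most two, the first part applies. Otherwise, if some $w\in A_i$ with $i\in I$ missed $J$, the edge $wq_i$ would make the three owners roots of $J$. This contradicts Lemma~\ref{lem:triangle}.
\end{proof}

\begin{lemma}\label{lem:triples}
Among any $q-2$ classes there are three whose union contains a $4$-critical graph.
\end{lemma}
\begin{proof}
Let $|I|=q-2$. If $A_I$ is bipartite, then by \eqref{eq:split} the set $F_I$ contains a $5$-critical graph. Lemma~\ref{lem:allroots}, applied to a $4$-critical subgraph, makes every vertex of $A_I$ a root of it. This contradicts Lemmas~\ref{lem:five} and~\ref{lem:unique}. So $A_I$ contains a triangle or an odd hole.

We claim that some three classes of $A_I$ contain an obstruction. This is clear for a triangle. If it fails for a hole, then any four consecutive vertices have either four different owners or two alternating owners. The two patterns cannot occur on successive quadruples. So the owners repeat with period four or two, and the hole is even. This proves the claim.

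Let $A_{I'}$ contain an obstruction, where $I'\subseteq I$ and $|I'|=3$. By Lemma~\ref{lem:allroots} and Corollary~\ref{cor:obs}, $F_{I'}$ is three-colorable. By \eqref{eq:split}, $A_{I'}$ is not.
\end{proof}

\begin{theorem}\label{thm:five}
No $7$-critical $\{P_7,\mathrm{diamond}\}$-free graph has clique number five or six.
\end{theorem}
\begin{proof}
No union of two classes contains an obstruction. Indeed, three of the other classes contain a $4$-critical graph, and Lemma~\ref{lem:allroots} and Corollary~\ref{cor:obs} apply to it.

Take a $4$-critical graph $J$ in a union of three classes. It has an edge $uv$ inside one class, say $A_1$. As $A_1$ has no triangle, $u$ and $v$ have respective neighbors $r$ and $s$ in $J\setminus A_1$. No vertex outside $A_1\cup Q$ completes $uv$, so $r,u,v,s$ is an obstruction. Hence $r,s$ have different owners, say $s\in A_2$ and $r\in A_3$.

Let $J'$ be a $4$-critical graph in three classes other than $A_1,A_2$. By Lemmas~\ref{lem:allroots} and~\ref{lem:path}, $v$ completes a triangle of $J'$, and $r$ is not a root of $J'$. So $A_3$ is one of the three classes, again by Lemma~\ref{lem:allroots}. By (D1) the triangle has a vertex in each of them, so $v$ has a neighbor $s'\in A_3$. Now $r,u,v,s'$ is an obstruction in $A_1\cup A_3$, a contradiction.
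\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of the main theorem}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails. Let $k\ge6$ be least such that some $\{P_7,\text{diamond}\}$-free graph with clique number at most $k$ is not $k$-colorable. Let $G$ be a $(k+1)$-critical induced subgraph of such a graph. By Corollary~\ref{cor:two}, some stable set $S$ has $\omega(G-S)\le k-1$. If $k\ge7$, then $G-S$ is $(k-1)$-colorable by the choice of $k$, which is impossible. So $G$ is $7$-critical and $\omega(G)\le6$. Theorem~\ref{thm:LW} rules out $\omega(G)\le3$, and Theorems~\ref{thm:four} and~\ref{thm:five} rule out the remaining values.
\end{proof}

\end{document}
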